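\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title[A sum rule and a vanishing theorem for spectral projections]{A sum rule and a vanishing theorem in $K$-theory for magnetic Schr\"odinger operators with arbitrary fields and potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=\nabla^*\nabla+V$ be a magnetic Schr\"odinger operator and let $\lambda_0$ be the bottom of the spectrum of the same operator without the field. We prove two restrictions on the topology of the spectral gaps of $H$, with constants independent of the field and of the potential. For a scalar operator in the plane, the Chern numbers $\nu_j$ of the gaps $(a_j,b_j)$ below an energy $E$ satisfy $\sum_j|\nu_j|(b_j-a_j)^2\leq 32\pi(E-\lambda_0)^2$, which is optimal up to the constant. On any non-compact manifold of bounded geometry with property A, the Fermi projection of a gap $(a,b)$ with $b-a\geq C_0(a-\lambda_0)$ has zero class in the $K$-theory of the Roe algebra, where $C_0$ is an absolute constant. No periodicity, structure of wells or semiclassical limit is assumed.
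\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $M$ is a connected, non-compact Riemannian manifold of bounded geometry, and $\cE$ is a Hermitian vector bundle of rank $r$ over $M$ with a smooth Hermitian connection $\nabla$. The curvature of $\nabla$ is the magnetic field, and we impose no bound on it. The basic case is the trivial line bundle with $\nabla=d+i{\bf A}$ and field ${\bf B}=d{\bf A}$.

Given a real function $V\in C^\infty_b(M)$, consider the self-adjoint operators
\[
H=\nabla^*\nabla+V \ \text{ in } L^2(M,\cE),\qquad H_0=\Delta+V \ \text{ in } L^2(M),
\]
where $\Delta=d^*d$, and put
\[
\lambda_0=\inf\sigma(H_0).
\]
Their heat kernels satisfy the diamagnetic inequality \cite{HSU,Gun}
\begin{equation}\label{e:dia}
|e^{-tH}(x,y)|\leq e^{-tH_0}(x,y),
\end{equation}
so that $H\geq\lambda_0$.

The Roe algebra $C^*(M)$ is the norm closure of the locally compact operators of finite propagation on $L^2(M,\cE)$. A \emph{gap} of $H$ is a bounded component $(a,b)$ of $\RR\setminus\sigma(H)$, and its \emph{Fermi projection} is $P=\chi_{(-\infty,a]}(H)$. By \eqref{e:dia} and the Gaussian bounds for the scalar heat kernel, $e^{-H}\in C^*(M)$, and hence $P\in C^*(M)$.

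When $M$ is the Euclidean plane, $K_0(C^*(M))\cong\ZZ$, and the class of $P$ is given by its Chern number, or Hall conductance,
\begin{equation}\label{e:kubo}
\nu(P)=2\pi i\Tr\,[P\theta_1P,P\theta_2P].
\end{equation}
Here $\theta_i$ is the indicator function of $\{x_i\geq0\}$; see \cite{ASS,BES,EGS,EM,LT}. Our first main result bounds the Chern numbers of all the gaps at once.

\begin{thm}\label{t:sum}
Let $M=\RR^2$. Let $(a_j,b_j)$ be the gaps of $H$ and $\nu_j$ the Chern numbers of their Fermi projections. Then, for every $s>0$,
\begin{equation}\label{e:sum}
\sum_j|\nu_j|\left(\frac{s}{a_j-\lambda_0+s}-\frac{s}{b_j-\lambda_0+s}\right)^2\leq 2\pi r.
\end{equation}
In particular, for every $E>\lambda_0$,
\begin{equation}\label{e:sumE}
\sum_{b_j\leq E}|\nu_j|\,(b_j-a_j)^2\leq 32\pi r\,(E-\lambda_0)^2.
\end{equation}
\end{thm}

The second main result holds in every dimension. We use Yu's property A \cite{Yu,Wil} in the following form: for all $R,\epsilon>0$ there is a countable family of real measurable functions $\psi_i$ on $M$, with supports of uniformly bounded diameter, such that
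\begin{equation}\label{e:A}
\sum_i\psi_i^2=1,\qquad \sum_i(\psi_i(x)-\psi_i(y))^2\leq\epsilon\quad\text{if } d(x,y)\leq R.
\end{equation}
All manifolds of finite asymptotic dimension have this property, in particular the Euclidean and hyperbolic spaces.

\begin{thm}\label{t:van}
There is an absolute constant $C_0$ such that the following holds. If $M$ has property A and $(a,b)$ is a gap of $H$ with
\begin{equation}\label{e:large}
b-a\geq C_0\,(a-\lambda_0),
\end{equation}
then its Fermi projection satisfies
\[
[P]=0\in K_0(C^*(M)).
\]
If, moreover, $H$ commutes with a fiberwise antiunitary map $\tau$ of $\cE$ with $\tau^2=\pm1$, then $[P]$ also vanishes in the $K_0$-group of the real $C^*$-algebra of elements of $C^*(M)$ commuting with $\tau$.
\end{thm}

The constant $C_0$ does not depend on $M$, its dimension, $r$, $\nabla$ or $V$. The last assertion covers torsion invariants such as the Kane--Mele index \cite{KaM}. Together, the two theorems give an inequality for a single gap.

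\begin{cor}\label{c:single}
Let $M=\RR^2$. Any gap $(a,b)$ of $H$ with Chern number $\nu$ satisfies
\[
|\nu|\,(b-a)^2\leq 32\pi(C_0+1)^2\,r\,(a-\lambda_0)^2 .
\]
\end{cor}

Indeed, if $\nu\neq0$, then $b-\lambda_0\leq(C_0+1)(a-\lambda_0)$ by Theorem~\ref{t:van}, and we apply \eqref{e:sumE} with $E=b$.

\begin{ex}
The Landau Hamiltonian with constant field $B>0$ has $\lambda_0=0$ and gaps $((2j-1)B,(2j+1)B)$ with $|\nu_j|=j$. As $B/s\to0$, the left-hand side of \eqref{e:sum} tends to
\[
\int_0^\infty\frac{x\,dx}{(1+x)^4}=\frac16 .
\]
Taking $r$ copies, we see that the best constant in \eqref{e:sum} lies between $r/6$ and $2\pi r$. The same limit shows that the exponent $2$ cannot be lowered and that $|\nu_j|$ cannot be replaced by a higher power. The first gap shows that $C_0>2$.
\end{ex}

\begin{ex}
Let $M=\RR^d$ and $r=1$, and suppose that the operator norm of the matrix $({\bf B}_{jk}(x))$ is at most $\beta>0$ everywhere. Then, for any $V$,
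\begin{equation}\label{e:shift}
\inf\sigma(H)\leq\lambda_0+\beta d/2.
\end{equation}
To see this, take a real $f\in C_c^\infty(\RR^d)$. Test $H$ on $e^{-\beta|x-z|^2/4}f(x)$ in the radial gauge centered at $z$, in which $|{\bf A}(x)|\leq\beta|x-z|/2$, and integrate over $z$. The resulting Rayleigh quotient exceeds that of $f$ for $H_0$ by at most $\beta d/2$.

Let $W=a-\inf\sigma(H)$ be the width of the spectrum below a gap $(a,b)$. By \eqref{e:shift}, the Fermi projection is trivial as soon as $b-a\geq C_0(W+\beta d/2)$. Thus a narrow, well-isolated lowest band is trivial, whatever potential produces it.
\end{ex}

The question behind these results is how much the low-energy states of a disordered medium can contribute to the quantum Hall effect. Following an observation of Te\v sanovi\'c, Axel and Halperin \cite{TAH}, Nakamura and Bellissard \cite{NB} proved that the low-energy bands of a crystal with deep wells carry no Hall conductance. Kordyukov, Mathai and Shubin \cite{KMS} extended this to coverings of compact manifolds. Kordyukov and Manuilov \cite{KM} removed periodicity and proved vanishing in $K_0(C^*(M))$ for $\nabla^*\nabla+\mu V$. They assume that the field is bounded, that a sublevel set of $V$ consists of uniformly bounded and separated wells, and that the decoupled wells have a common gap that is not exponentially small. All three results are semiclassical: they hold above a threshold for $\mu$ that depends on the field and the potential, and they compare $P$ with a projection built from the wells.

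In Theorem~\ref{t:van} these hypotheses are replaced by one inequality between the numbers $\lambda_0$, $a$ and $b$. Theorem~\ref{t:sum} also controls the gaps for which vanishing fails, however narrow they are. It is essential that energies are measured from $\lambda_0$ and not from $\inf V$, since for deep non-degenerate wells the difference of these two numbers is as large as the first gap. The closest earlier inequality known to us is the bound $|\nu|(b-a)\leq4\pi n$ of Onishi and Fu \cite{OF}, where $n$ is the electron density. We use their idea of playing the Kubo formula against a sum rule. The density, however, counts tightly bound electrons, and $a-\lambda_0$ gives no control of it. Our substitute is a universal inequality for planar Green functions. It rests on Fomin's identity for loop-erased walks \cite{Fom} and is modeled on the reciprocity of conductances in planar networks \cite{Duf}.

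The proof of Theorem~\ref{t:van} starts from the fact that \eqref{e:large} forces all Toeplitz operators $PuP$ with bounded symbols to almost commute. Related ideas occur in work on metastability \cite{Dav}, on improving almost invariant sets by a Markov operator \cite{Kun}, and on almost idempotent quantum channels \cite{Kit}. The final Eilenberg swindle along rays is due to Kordyukov and Manuilov \cite{KMw,KM}.

We point out three limitations. Theorem~\ref{t:van} concerns the bottom of the spectrum and does not contain the theorem of \cite{KM}, which also treats narrow gaps at energies of order $\mu$. We have not tried to optimize $C_0$. We do not know whether $|\nu|$ can be replaced by $\nu^2$ in Corollary~\ref{c:single} when $r=1$, as the Landau levels suggest.

\section{Outline of the proofs}\label{s:outline}

Subtracting a constant from $V$, we assume from now on that $\lambda_0=0$.

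We begin with Theorem~\ref{t:sum}, so let $M=\RR^2$ and fix $s>0$. Put $G=(H_0+s)^{-1}$. This operator has norm $1/s$ and a positive kernel $G(x,y)$. A \emph{switch function of width $w$ in direction $i$} is a measurable function $\theta:\RR^2\to[0,1]$ equal to $0$ for $x_i\leq-w$ and to $1$ for $x_i\geq w$. It may depend on both coordinates in between. Define
\begin{align*}
c_1(w,h)&=\inf_{\theta_1}\iint_{|x_2|,|y_2|<h}G(x,y)^2(\theta_1(x)-\theta_1(y))^2\,dx\,dy,\\
c_2(w,h)&=\inf_{\theta_2}\iint_{|x_1|,|y_1|<w}G(x,y)^2(\theta_2(x)-\theta_2(y))^2\,dx\,dy,
\end{align*}
where $\theta_1$ has width $w$ in direction $1$ and $\theta_2$ has width $h$ in direction $2$. Up to a factor of two, these are the horizontal and vertical conductances of a rectangle in the electrical network in which $x$ and $y$ are joined by a conductance $G(x,y)^2$.

The first step bounds the Chern numbers by these conductances. Write
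\[
\delta_j=(a_j+s)^{-1}-(b_j+s)^{-1}.
\]

\begin{thm}\label{t:kubo}
For any finite set $J$ of gaps,
\[
\sum_{j\in J}|\nu_j|\delta_j^2\leq2\pi r\,\big(c_1(w,h+\ell)\,c_2(w+\ell,h)\big)^{1/2}+o(1),\quad \ell\to\infty,
\]
uniformly in $w,h\in[\ell^2,2\ell^2]$. Moreover, $c_1(w,h)$ and $c_2(w,h)$ are bounded in this range, uniformly in $\ell\geq1$.
\end{thm}

This is proved in Section~\ref{s:kubo}. The bounds for the individual conductances depend on $V$. The second step shows that their product has a bound that does not.

\begin{thm}\label{t:recip}
Uniformly in integers $w,h\in[\ell^2,2\ell^2]$, as the integer $\ell$ tends to infinity,
\[
c_1(w,h-\ell)\,c_2(w-\ell,h)\leq s^{-4}+o(1).
\]
\end{thm}

This is proved in Section~\ref{s:recip}, where planarity enters.

To deduce Theorem~\ref{t:sum}, we have to reconcile the margins $\pm\ell$ in the two statements. For $0\leq k\leq\ell$, put
\[
w_k=2\ell^2-k\ell,\quad h_k=\ell^2+k\ell,\quad \alpha_k=c_1(w_k,h_k),\quad \beta_k=c_2(w_k,h_k).
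\]
The function $c_1$ is non-increasing in $w$ and non-decreasing in $h$, and the opposite holds for $c_2$. So $\alpha_k$ is non-decreasing, $\beta_k$ is non-increasing, and both are bounded. Hence there is $k<\ell$ for which $\alpha_{k+1}-\alpha_k$ and $\beta_k-\beta_{k+1}$ are both $O(1/\ell)$. Applying Theorem~\ref{t:kubo} at $(w_{k+1},h_k)$ and Theorem~\ref{t:recip} at $(w_k,h_{k+1})$, we obtain
\begin{align*}
\sum_{j\in J}|\nu_j|\delta_j^2&\leq2\pi r(\alpha_{k+1}\beta_k)^{1/2}+o(1)\\
&=2\pi r(\alpha_k\beta_{k+1})^{1/2}+o(1)\leq 2\pi r s^{-2}+o(1).
\end{align*}
Letting $\ell\to\infty$ and then exhausting the set of gaps gives \eqref{e:sum}. If $s=E$ and $b_j\leq E$, then $s\delta_j\geq(b_j-a_j)/(4E)$, which gives \eqref{e:sumE}.

We turn to Theorem~\ref{t:van}, so $M$ is again general. A \emph{symbol} is a measurable function $u:M\to[0,1]$. We say that $u$ is \emph{carried} by a set if it vanishes outside that set. The next theorem says that the Toeplitz operator $PuP$ acts on $\Ran P$ almost as multiplication by another symbol.

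\begin{thm}\label{t:smooth}
For every $\eta\in(0,1)$ there is $C(\eta)$, depending only on $\eta$, such that the following holds. If $P$ is the Fermi projection of a gap $(a,b)$ with $b\geq C(\eta)a$, then for some $R\geq1$ there exist:
\begin{enumerate}
\item a self-adjoint integral operator $K$ with $\|K-P\|\leq\eta$ and $|K(x,y)|\leq p(x,y)$, where $p$ is the kernel of a contraction on $L^2(M)$ and vanishes for $d(x,y)>R$;
\item a map $S$ from symbols to symbols such that
\begin{equation}\label{e:S}
\|(Su)P-PuP\|\leq\eta,
\end{equation}
and $Su$ is carried by the $R$-neighborhood of any set carrying $u$.
\end{enumerate}
\end{thm}

This is proved in Section~\ref{s:smooth}. In the absence of wells, we use \eqref{e:S} to break $P$ into localized pieces.

\begin{thm}\label{t:triv}
There is an absolute constant $\eta_0>0$ such that, if $M$ has property A and the conclusions of Theorem~\ref{t:smooth} hold with $\eta=\eta_0$, then $[P]=0$ in $K_0(C^*(M))$. If $H$ commutes with $\tau$ as in Theorem~\ref{t:van}, the same is true in the corresponding real algebra.
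\end{thm}

This is proved in Section~\ref{s:triv}. Theorem~\ref{t:van} follows, with $C_0=C(\eta_0)$.

\section{Proof of Theorem~\ref{t:kubo}}\label{s:kubo}

In this section and the next, the constants $C,\gamma>0$ may depend on $H$, $s$ and $J$, but not on $\ell$, $w$, $h$ or the switch functions. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.

\subsection{Locality}
For $m\in\ZZ^2$, let $\chi_m$ be the indicator function of $m+[0,1)^2$. The Combes--Thomas estimate \cite{CT} states that
\[
\|\chi_m(H-z)^{-1}\chi_n\|\leq Ce^{-\gamma|m-n|},
\]
locally uniformly in $z\notin\sigma(H)$. It also holds in the Hilbert--Schmidt norm. Indeed, for $z<\inf V$ the resolvent kernel is dominated by a free Green function, by \eqref{e:dia}, and the resolvent identity gives the general case. The same applies to $H_0$. With the Riesz formula we get
\begin{equation}\label{e:CT}
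\|\chi_mT\chi_n\|_2\leq Ce^{-\gamma|m-n|}
\end{equation}
for $T=G$, for $T=\cR:=(H+s)^{-1}$, and for the Fermi projections $T=P_j$, $j\in J$. Using piecewise linear switch functions, we find $c_1(w,h)\leq Ch/w$ and $c_2(w,h)\leq Cw/h$ for $w,h\geq1$. This proves the last assertion of the theorem.

Say that $T$ is \emph{concentrated on} $Z\subset\RR^2$ if
\[
\|\chi_mT\chi_n\|_2\leq Ce^{-\gamma(|m-n|+d(m,Z))}.
\]
If $T$ and $T'$ are concentrated on $Z$ and $Z'$, then
\begin{equation}\label{e:trace}
\|TT'\|_1\leq\sum_n\|T\chi_n\|_2\|\chi_nT'\|_2\leq C\sum_ne^{-\gamma(d(n,Z)+d(n,Z'))}.
\end{equation}

\begin{lem}\label{l:switch}
For any switch functions $\theta_1,\theta_2$ in directions $1,2$,
\[
\nu(P)=2\pi i\Tr P\big[[P,\theta_1],[P,\theta_2]\big].
\]
\end{lem}

\begin{proof}
The operator under the trace equals $[P\theta_1P,P\theta_2P]$, and it is of trace class by \eqref{e:trace}. So we must check that \eqref{e:kubo} is independent of the switch functions. By symmetry, it suffices to show that $\Tr[P\varphi P,P\theta_2P]=0$ for a bounded function $\varphi$ that vanishes outside a vertical strip.

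If $\varphi$ also vanishes for $x_2>0$, then $\varphi P\theta_2$ and $\theta_2P\varphi$ are of trace class by \eqref{e:trace}. Both products in the commutator are then of trace class, and their traces agree by Lidskii's theorem. If $\varphi$ vanishes for $x_2\leq0$, argue with $\theta_2-1$ in place of $\theta_2$. A general $\varphi$ is a sum of two such functions.
\end{proof}

\subsection{Summation over the gaps}
Let $\Gamma_j$ be a positively oriented contour in the resolvent set of $\cR$ which encloses exactly the part of $\sigma(\cR)$ in $[(a_j+s)^{-1},s^{-1}]$. Let $1_j$ be the indicator function of this interval, and set
\[
\Lambda_jX=\frac1{2\pi i}\oint_{\Gamma_j}(\zeta-\cR)^{-1}X(\zeta-\cR)^{-1}\,d\zeta .
\]
Then $P_j=1_j(\cR)$ and $[P_j,\theta]=\Lambda_j[\cR,\theta]$.

\begin{lem}\label{l:gaps}
For Hilbert--Schmidt operators $X_1,X_2$,
\[
\sum_{j\in J}\delta_j^2\,\big|\Tr P_j[\Lambda_jX_1,\Lambda_jX_2]\big|\leq\|X_1\|_2\|X_2\|_2 .
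\]
\end{lem}

\begin{proof}
Left and right multiplication by $\cR$ are commuting self-adjoint operators on the Hilbert--Schmidt class. The operator $\Lambda_j$ is the function
\[
(\alpha,\beta)\mapsto\frac{1_j(\alpha)-1_j(\beta)}{\alpha-\beta}
\]
of this pair, with the value $0$ for $\alpha=\beta$. The gaps of $\cR$ that separate $\alpha$ from $\beta$ are disjoint, so the squares of their lengths $\delta_j$ sum to at most $(\alpha-\beta)^2$. Hence
\[
\sum_j\delta_j^2\|\Lambda_jX\|_2^2\leq\|X\|_2^2.
\]
The operators $Y_i=\Lambda_jX_i$ satisfy $Y_iP_j=(1-P_j)Y_i$. Therefore
\[
|\Tr P_j[Y_1,Y_2]|=|\Tr(2P_j-1)Y_1Y_2|\leq\|Y_1\|_2\|Y_2\|_2,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{End of the proof}
Let $\theta_1,\theta_2$ be switch functions of widths $w,h$. Put
\begin{align*}
Z_1&=\{|x_1|\leq w\},& \Sigma_1&=\{|x_2|<h+\ell\},\\
Z_2&=\{|x_2|\leq h\},& \Sigma_2&=\{|x_1|<w+\ell\},
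\end{align*}
and $X_i=[\cR,\theta_i]$, $X_i^\circ=1_{\Sigma_i}X_i1_{\Sigma_i}$. By \eqref{e:CT}, the operators $X_i$ and $X_i^\circ$ are concentrated on $Z_i$, and $X_i-X_i^\circ$ is concentrated on $Z_i\setminus\Sigma_i$. Since
\[
(\zeta-\cR)^{-1}=\zeta^{-1}+\zeta^{-2}(H+s-\zeta^{-1})^{-1},
\]
the Combes--Thomas estimate shows that $\Lambda_j$ preserves concentration on a set.

The set $Z_1\setminus\Sigma_1$ is at distance $\ell$ from $Z_2$, and $Z_2\setminus\Sigma_2$ is at distance $\ell$ from $Z_1$. So Lemma~\ref{l:switch} and \eqref{e:trace} give
\[
\big|\nu_j-2\pi i\Tr P_j[\Lambda_jX_1^\circ,\Lambda_jX_2^\circ]\big|\leq Cwh\,e^{-\gamma\ell}.
\]
By \eqref{e:dia}, $|\cR(x,y)|\leq G(x,y)$, and thus
\[
\|X_i^\circ\|_2^2\leq r\iint_{\Sigma_i\times\Sigma_i}G(x,y)^2(\theta_i(x)-\theta_i(y))^2\,dx\,dy .
\]
Applying Lemma~\ref{l:gaps} to $X_1^\circ,X_2^\circ$ and taking the infimum over $\theta_1,\theta_2$ proves Theorem~\ref{t:kubo}.

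\section{Proof of Theorem~\ref{t:recip}}\label{s:recip}

We first prove an exact inequality on finite graphs and then pass to the continuum.

\subsection{Walks}
Let $Y$ be a finite graph with adjacency matrix $N$. Consider a positive definite matrix $A=q-\kappa N$, where $q$ is diagonal and $\kappa>0$. To a walk $\omega=(\omega_0,\dots,\omega_n)$ assign the weight
\[
\wt(\omega)=\kappa^n\prod_{k=0}^nq(\omega_k)^{-1}.
\]
By the Perron--Frobenius theorem, $\kappa q^{-1/2}Nq^{-1/2}$ has spectral radius less than one. Hence, for $U\subset Y$, the total weight $g_U(x,y)$ of the walks in $U$ from $x$ to $y$ is finite, and $g_U$ is the inverse of the restriction of $A$ to $U$. It is understood to be zero if $x$ or $y$ is outside $U$. Write $g=g_Y$.

The \emph{loop erasure} of a walk is the self-avoiding path obtained by deleting its loops in the order in which they appear. Let $I(x,y;x',y')$ be the sum of $\wt(\omega)\wt(\omega')$ over the walks $\omega$ from $x$ to $y$ and $\omega'$ from $x'$ to $y'$ such that $\omega'$ meets the loop erasure of $\omega$. The next lemma follows from the two-path case of Fomin's identity \cite{Fom}, whose proof we include.

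\begin{lem}\label{l:fomin}
For all $x,y,x',y'\in Y$,
\[
I(x,y;x',y')\leq\tfrac12\big(g(x,y')g(x',y)+g(x,x')g(y',y)\big).
\]
\end{lem}

\begin{proof}
Let $\xi=(\xi_0,\dots,\xi_m)$ be the initial segment of the loop erasure of $\omega$, up to its first vertex $z=\xi_m$ that lies on $\omega'$. We sum over pairs with given $\xi$. Put $U=Y\setminus\{\xi_0,\dots,\xi_{m-1}\}$.

Cut $\omega$ at its last visits to $\xi_0,\dots,\xi_{m-1}$. Its loop erasure begins with $\xi$ exactly when it has the following form: for each $k<m$, a loop at $\xi_k$ avoiding $\xi_0,\dots,\xi_{k-1}$ and a step to $\xi_{k+1}$; then a walk in $U$ from $z$ to $y$. These walks have total weight $c(\xi)g_U(z,y)$, where $c(\xi)$ does not depend on $y$. The walk $\omega'$ must stay in $U$ and visit $z$. Cutting it at its first visit to $z$, we obtain
\[
I(x,y;x',y')=\sum_\xi c(\xi)\,\frac{g_U(x',z)\,g_U(z,y)\,g_U(z,y')}{g_U(z,z)},
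\]
the sum being over all self-avoiding paths starting at $x$. This is symmetric in $y$ and $y'$, so
\[
I(x,y;x',y')=I(x,y';x',y)\leq g(x,y')g(x',y).
\]
Reversing $\omega'$ gives the same bound with $x'$ and $y'$ interchanged. Average the two bounds.
\end{proof}

\subsection{Crossing currents}
Let $Y_1,Y_2$ be connected subsets of $Y$, and let $Y_i^0,Y_i^1$ be disjoint non-empty subsets of $Y_i$. Assume that every walk in $Y_1$ from $Y_1^0$ to $Y_1^1$ has a common vertex with every walk in $Y_2$ from $Y_2^0$ to $Y_2^1$. Put $g_i=g_{Y_i}$ and
\[
\cC_i=\min\Big\{\sum_{x,y\in Y_i}g_i(x,y)^2(\theta(x)-\theta(y))^2:\ \theta|_{Y_i^0}=0,\ \theta|_{Y_i^1}=1\Big\}>0 .
\]

\begin{prop}\label{p:cross}
We have $\cC_1\cC_2\leq\|g\|^4$, where $\|g\|$ is the operator norm on $\ell^2(Y)$.
\end{prop}

\begin{proof}
The minimizer $\theta_i$ takes values in $[0,1]$. Consider its current
\[
J_i(x,y)=2\cC_i^{-1}g_i(x,y)^2(\theta_i(y)-\theta_i(x))_+ .
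\]
By the Euler--Lagrange equation, $J_i$ is conserved outside $Y_i^0\cup Y_i^1$. No current enters $Y_i^0$ or leaves $Y_i^1$, and the total flux is
\[
\sum_{x,y}J_i(x,y)(\theta_i(y)-\theta_i(x))=1.
\]
Since $\theta_i$ increases along the current, there are no cycles. Start at a point of $Y_i^0$ chosen according to the outgoing flux, and jump with probabilities proportional to $J_i$. This gives a random finite sequence ending in $Y_i^1$, which contains the jump $(x,y)$ with probability $J_i(x,y)$.

Replace each jump $(x,y)$ by a random walk $\omega$ in $Y_i$ from $x$ to $y$, chosen with probability $\wt(\omega)/g_i(x,y)$. For $i=1$, further replace each of these walks by its loop erasure. Make the choices for $i=1$ and $i=2$ independently. After concatenation we have a walk in $Y_i$ from $Y_i^0$ to $Y_i^1$ for each $i$, and these two walks must meet. With $k_i(x,y)=J_i(x,y)/g_i(x,y)$, extended by zero to $Y\times Y$, the union bound yields
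\[
1\leq\sum_{x,y,x',y'}k_1(x,y)\,k_2(x',y')\,I(x,y;x',y').
\]
The symmetric part of $k_i$ is
\[
\tilde k_i(x,y)=\cC_i^{-1}g_i(x,y)|\theta_i(x)-\theta_i(y)|,
\]
and $\|\tilde k_i\|_2^2=\cC_i^{-1}$. By Lemma~\ref{l:fomin},
\[
1\leq\Tr(\tilde k_1g\tilde k_2g)\leq\|g\|^2\|\tilde k_1\|_2\|\tilde k_2\|_2=\|g\|^2(\cC_1\cC_2)^{-1/2}. \qedhere
\]
\end{proof}

\subsection{The continuum limit}
Consider the crossing rectangles
\[
D_1=(-w-\ell,w+\ell)\times(-h,h),\qquad D_2=(-w,w)\times(-h-\ell,h+\ell),
\]
and let $D_0$ be the smallest open rectangle containing both. Let $G_i$ be the inverse of the Dirichlet realization of $H_0+s$ in $D_i$. Then $\|G_i\|\leq1/s$ and $0\leq G_i(x,y)\leq G(x,y)$. For $i=1,2$, put
\[
e_i=\inf_{\theta_i}\iint_{D_i\times D_i}G_i(x,y)^2(\theta_i(x)-\theta_i(y))^2\,dx\,dy,
\]
with the same switch functions as in the definition of $c_i(w,h)$. We claim that
\begin{equation}\label{e:ee}
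e_1e_2\leq s^{-4}.
\end{equation}

Let $\epsilon=1/n$ and $D_i^\epsilon=D_i\cap\epsilon\ZZ^2$. Let $A_i^\epsilon$ be the five-point Dirichlet Laplacian on $D_i^\epsilon$ plus the restriction of $V+s$. Embed $\ell^2(D_i^\epsilon)$ isometrically in $L^2(D_i)$, as functions constant on the squares of side $\epsilon$ centered at lattice points, and extend operators by zero. Then $A_i^\epsilon$ is positive definite for small $\epsilon$, and
\begin{equation}\label{e:conv}
\|(A_i^\epsilon)^{-1}-G_i\|_2\to0,\quad \epsilon\to0.
\end{equation}

To verify this, let $L_\epsilon$ and $L$ be the inverses of the discrete and continuous Dirichlet Laplacians. Both are diagonalized by products of sines. The discrete eigenvalues and eigenfunctions converge one by one, and each eigenvalue of $L_\epsilon$ is at most $\pi^2/4$ times the corresponding eigenvalue of $L$. As the latter are square summable, $\|L_\epsilon-L\|_2\to0$. Let $U=V+s$ and let $U_\epsilon$ be its discretization. The operators $1+L_\epsilon^{1/2}U_\epsilon L_\epsilon^{1/2}$ converge in norm to $1+L^{1/2}UL^{1/2}$, which is positive and invertible because $H_0+s\geq s$. This gives positive definiteness, and \eqref{e:conv} follows from $(A_i^\epsilon)^{-1}=(1+L_\epsilon U_\epsilon)^{-1}L_\epsilon$.

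Apply Proposition~\ref{p:cross} with $Y=D_0^\epsilon$ and $Y_i=D_i^\epsilon$. Take for $Y_1^0,Y_1^1$ the points of $Y_1$ with $x_1\leq-w$ and $x_1\geq w$, and for $Y_2^0,Y_2^1$ the points of $Y_2$ with $x_2\leq-h$ and $x_2\geq h$. The crossing assumption holds because the square lattice is planar. By \eqref{e:conv}, the resulting minima $\cC_i^\epsilon$ satisfy
\[
\limsup_{\epsilon\to0}\cC_1^\epsilon\cC_2^\epsilon\leq\|G_0\|^4\leq s^{-4}.
\]
Along a subsequence, the minimizers $\theta_i^\epsilon$ converge weak-$*$ in $L^\infty(D_i)$ to restrictions of switch functions $\theta_i$ of the required widths. By \eqref{e:conv}, the kernels of $[(A_i^\epsilon)^{-1},\theta_i^\epsilon]$ converge weakly in $L^2(D_i\times D_i)$ to the kernel of $[G_i,\theta_i]$. Their squared norms are $\cC_i^\epsilon$. Hence $e_i\leq\liminf\cC_i^\epsilon$ along this subsequence, which proves \eqref{e:ee}.

\subsection{Removing the boundary conditions}
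Since $e_i\leq c_i(w,h)\leq C$, Theorem~\ref{t:recip} will follow from \eqref{e:ee}, the estimate
\begin{equation}\label{e:bc}
c_1(w,h-\ell)^{1/2}\leq e_1^{1/2}+Ce^{-\gamma\ell},
\end{equation}
and its analog for $c_2$. Let
\[
\Omega=(-w-\ell/2,w+\ell/2)\times(-h+\ell,h-\ell).
\]
In the integral defining $c_1(w,h-\ell)$, consider the pairs with $x\notin\Omega$, say with $x_1\geq w+\ell/2$. The integrand vanishes unless $y_1<w$. By \eqref{e:CT} and symmetry, all pairs outside $\Omega\times\Omega$ therefore contribute at most $Ce^{-\gamma\ell}$.

On $\Omega\times\Omega$ we compare $G$ with $G_1$. Choose $\chi\in C_c^\infty(D_1)$ equal to $1$ at distance at least $1$ from $\partial D_1$, with derivatives bounded independently of $\ell$. Then
\[
1_\Omega(G-G_1)1_\Omega=1_\Omega G_1[H_0,\chi]\,1_FG1_\Omega,
\]
where $F$ is the $2$-neighborhood of $\partial D_1$. The operator $G_1[H_0,\chi]$ is uniformly bounded, since $G_1$ is uniformly bounded from $L^2$ to $H^1_0$. Also $\|1_FG1_\Omega\|_2\leq Ce^{-\gamma\ell}$ by \eqref{e:CT}. This proves \eqref{e:bc}, and the argument for $c_2$ is the same.

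\section{Proof of Theorem~\ref{t:smooth}}\label{s:smooth}

Choose $\epsilon>0$ with $\sqrt{6\epsilon}+3\epsilon\leq\eta$, and put
\[
C(\eta)=\epsilon^{-1}\log(1/\epsilon),\qquad t=b^{-1}\log(1/\epsilon).
\]
Then $ta\leq\epsilon$ and $e^{-tb}=\epsilon$. Since $H\geq0$, it follows that $\|e^{-tH}-P\|\leq\epsilon$.

By the Gaussian bounds and the Schur test, there is $R\geq1$ such that the part of the kernel $e^{-tH_0}(x,y)$ with $d(x,y)>R$ defines an operator of norm at most $\epsilon$. For $d(x,y)\leq R$, put
\[
p(x,y)=(1-\epsilon)e^{-tH_0}(x,y),\qquad K(x,y)=(1-\epsilon)e^{-tH}(x,y),
\]
and let both kernels vanish otherwise. Since $H_0\geq0$, we have $\|p\|\leq1-\epsilon$. By \eqref{e:dia}, $\|K-P\|\leq3\epsilon$ and
\[
K(x,y)=p(x,y)\Phi(x,y),\qquad |\Phi(x,y)|\leq1.
\]
This proves the first assertion.

Take a strictly positive $\phi_0\in L^2(M)$ and put $\phi=\sum_{n\geq0}p^n\phi_0$, where $p^n$ is the operator power. Then $\phi>0$ and $p\phi\leq\phi$. Define
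\[
(Su)(x)=\frac1{\phi(x)}\int_Mp(x,y)\phi(y)u(y)\,dy .
\]
This map takes symbols to symbols and enlarges carriers by at most $R$.

Let $f\in\Ran P$ and put
\[
D(x,y)=\frac{f(x)}{\phi(x)}-\Phi(x,y)\frac{f(y)}{\phi(y)} .
\]
Then
\[
(Su)(x)f(x)-K(uf)(x)=\int_Mp(x,y)\phi(y)u(y)D(x,y)\,dy.
\]
Apply the Cauchy--Schwarz inequality and then expand $|D|^2$, using $p\phi\leq\phi$ in both steps. We get
\begin{align*}
\|(Su)f-K(uf)\|^2&\leq\iint p(x,y)\phi(x)\phi(y)|D(x,y)|^2\,dx\,dy\\
&\leq2\|f\|^2-2\langle Kf,f\rangle\leq6\epsilon\|f\|^2 .
\end{align*}
Finally, $\|K(uf)-P(uf)\|\leq3\epsilon\|f\|$, and \eqref{e:S} follows.

\section{Triviality of the Fermi projection}\label{s:triv}

In this section we prove Theorem~\ref{t:triv}. We write $X\approx Y$ if $\|X-Y\|$ is bounded by a function of $\eta$ alone that tends to zero with $\eta$. Only finitely many such functions will occur, and we fix $\eta=\eta_0$ so small that all of them are below $1/100$. Two constructions will be iterated a number of times that depends on $H$. In both cases we check that the errors do not accumulate.

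For a symbol $u$, put $T_u=PuP\in C^*(M)$. Since $P\leq e^{a}e^{-H}$, inequality \eqref{e:dia} gives
\begin{equation}\label{e:loctr}
\sup_{x\in M}\Tr T_{1_{B(x,\rho)}}<\infty\quad\text{for every }\rho>0.
\end{equation}

\subsection{Sharp projections}
Let $F_1,F_2:[0,1]\to[0,1]$ be fixed continuous functions such that
\begin{align*}
F_1&=0\ \text{ on }[0,3/4],& F_1&=1\ \text{ on }[7/8,1],\\
F_2&=0\ \text{ on }[0,1/4],& F_2&=1\ \text{ on }[3/4,1].
\end{align*}
For all symbols $u,v$ we have
\begin{equation}\label{e:calc}
T_{vSu}\approx T_vT_u,\qquad T_uT_v\approx T_vT_u,\qquad T_{F_i(Su)}\approx F_i(T_u).
\end{equation}
The first relation follows from \eqref{e:S}, and the second from the self-adjointness of $T_{vSu}$. For the third, \eqref{e:S} gives $\|(Su)^nP-T_u^n\|\leq n\eta$ for $n\geq1$, and $F_i$ is a uniform limit of polynomials without constant term.

Call a symbol $u$ \emph{admissible} if $\sigma(T_u)\cap[1/4,3/4]=\emptyset$. In this case $Q_u=F_2(T_u)$ is a projection in $C^*(M)$, and we call such projections \emph{sharp}. The projection $P=Q_1$ is sharp. By \eqref{e:calc},
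\[
Q_u\approx T_{\hat u},\qquad\text{where }\hat u=F_2(Su).
\]
Note also that, if $T_u^2\approx T_u$, then $u$ is admissible and $Q_u\approx T_u$.

Any two sharp projections $Q,Q'$ almost commute, so $QQ'Q$ is almost idempotent. Hence $\|QQ'\|\approx0$ or $\|QQ'\|\approx1$. We write $Q\perp Q'$ if $\|QQ'\|<1/2$. Thus
\begin{equation}\label{e:perp}
Q\perp Q'\quad\Longrightarrow\quad QQ'\approx0,
\end{equation}
with an error that does not depend on how $Q$ and $Q'$ were obtained.

For admissible $u,v$, the symbols $\hat v\,S\hat u$ and $(1-\hat v)S\hat u$ have almost idempotent Toeplitz operators, by \eqref{e:calc}. They therefore define sharp projections
\[
Q_u\wedge Q_v\approx Q_vQ_u,\qquad Q_u\setminus Q_v\approx(1-Q_v)Q_u .
\]

\begin{lem}\label{l:sub}
We have $[Q_u]=[Q_u\wedge Q_v]+[Q_u\setminus Q_v]$ in $K_0(C^*(M))$. Moreover, $(Q_u\setminus Q_v)\perp Q_v$, and $(Q_u\setminus Q_v)\perp Q$ for every sharp $Q$ with $Q_u\perp Q$.
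\end{lem}

\begin{proof}
Put $e=Q_u\wedge Q_v$ and $f=Q_u\setminus Q_v$. Then $ef\approx0$ and $e+f\approx Q_u$. The row $z=(Q_ue,\ Q_uf)$ satisfies $z^*z\approx e\oplus f$ and $zz^*\approx Q_u$. Its polar decomposition gives a Murray--von Neumann equivalence of $e\oplus f$ and $Q_u$. The other assertions follow from $f\approx(1-Q_v)Q_u$ and \eqref{e:perp}.
\end{proof}

\subsection{Existence of local pieces}

\begin{lem}\label{l:local}
There is $\rho>0$ such that, for every non-zero sharp projection $Q$, some admissible symbol $u$ carried by a ball of radius $\rho$ satisfies $Q_u\not\perp Q$.
\end{lem}

\begin{proof}
Choose a symbol $w$ with $T_w\approx Q$, and put $X=KwK\approx Q$. The kernel of $X$ is dominated by that of the contraction $p^2$ and vanishes for $d(x,y)>2R$. Take functions $\psi_i$ as in \eqref{e:A}, for the parameters $2R$ and $\eta$. The operator $X-\sum_i\psi_iX\psi_i$ has kernel
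\[
\frac12\sum_i(\psi_i(x)-\psi_i(y))^2X(x,y),
\]
so its norm is at most $\eta$. For a unit vector $f\in\Ran Q$ we obtain $\sum_i\langle X\psi_if,\psi_if\rangle\approx1$, while $\sum_i\|\psi_if\|^2=1$. Hence one of the vectors $\xi=\psi_if/\|\psi_if\|$ satisfies $\langle X\xi,\xi\rangle\approx1$, and so $Q\xi\approx\xi$. It is supported in a ball $B$ whose radius $\rho_0$ does not depend on $Q$.

Define symbols by
\[
v_0=1_B,\qquad u_n=v_n\,Sw,\qquad v_{n+1}=F_1(Su_n).
\]
The symbol $u_n$ is carried by a ball of radius $\rho_0+nR$, so $T_{u_n}$ is of trace class. One application of \eqref{e:calc} gives $T_{u_n}\approx T_{v_n}Q$, and hence $T_{u_n}(1-Q)\approx0$. Since $F_i(x)/x$ is bounded,
\begin{equation}\label{e:inside}
F_i(T_{u_n})(1-Q)\approx0,\quad i=1,2.
\end{equation}
Consequently,
\begin{equation}\label{e:step}
T_{u_{n+1}}\approx F_1(T_{u_n})Q\approx F_1(T_{u_n}).
\end{equation}
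No induction was used here, so the errors in \eqref{e:inside} and \eqref{e:step} are independent of $n$.

We have $\langle T_{u_0}\xi,\xi\rangle\approx1$, so $\|T_{u_0}\|\geq7/8$. If $\|T_{u_n}\|\geq7/8$, then $\|F_1(T_{u_n})\|=1$, and $\|T_{u_{n+1}}\|\geq7/8$ by \eqref{e:step}. Thus this bound holds for all $n$.

Let $m_n$ be the number of eigenvalues of $T_{u_n}$ in $[1/4,1]$, with multiplicity. By \eqref{e:step} and the min-max principle, $m_{n+1}$ is at most the rank of $F_1(T_{u_n})$, hence at most the number of eigenvalues of $T_{u_n}$ in $(3/4,1]$. So $m_{n+1}<m_n$ unless $u_n$ is admissible. By \eqref{e:loctr}, $m_0\leq4\Tr T_{1_B}\leq n_0$, with $n_0$ independent of $Q$. Therefore $u_n$ is admissible for some $n\leq n_0$.

The projection $Q_{u_n}$ is non-zero, and $Q_{u_n}Q\approx Q_{u_n}$ by \eqref{e:inside}. The lemma follows with $\rho=\rho_0+n_0R$.
\end{proof}

\subsection{Separated symbols}
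Call a symbol $v$ \emph{separated} if $v=\sum_iv_i$, where the $v_i$ are carried by non-empty sets $Z_i$ of uniformly bounded diameter at mutual distances greater than $R$. In this case $v^{1/2}Kv^{1/2}$ is block diagonal, so
\begin{equation}\label{e:block}
\Big\|v^{1/2}Pv^{1/2}-\bigoplus_iv_i^{1/2}Pv_i^{1/2}\Big\|\leq2\eta .
\end{equation}
For any symbol $u$, the operators $u^{1/2}Pu^{1/2}$ and $T_u$ have the same non-zero spectrum.

\begin{lem}\label{l:sep}
If $v$ is admissible and separated, then $[Q_v]=0$.
\end{lem}

\begin{proof}
The polar decomposition of $v^{1/2}Q_v$ shows that $Q_v$ is equivalent in $C^*(M)$ to the spectral projection of $v^{1/2}Pv^{1/2}$ for $(1/2,\infty)$. Along the segment joining the two operators in \eqref{e:block}, the point $1/2$ stays outside the spectrum. Hence $[Q_v]=[e]$, where $e=\bigoplus_ie_i$ and $e_i$ is a finite rank projection in $L^2(Z_i,\cE)$.

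The class of such a projection vanishes by the argument of \cite{KMw} and \cite[Theorem 2.3]{KM}. We give a version that also works in the real case.

Choose $x_i\in Z_i$ and enlarge $\{x_i\}$ to a maximal $R$-separated set $\Gamma\subset M$. Joining points at distance at most $3R$ makes $\Gamma$ an infinite, connected, locally finite graph. Take a maximal family of disjoint rays, that is, of one-way infinite self-avoiding paths. By K\"onig's lemma, the components of the complement of these rays are finite. Attach each component to one adjacent vertex of a ray. Define $f:\Gamma\to\Gamma$ by moving one step forward on each ray, and one step towards the point of attachment in each finite component. For every $x$, there are only finitely many pairs $(n,y)$ with $n\geq0$ and $f^n(y)=x$.

The space
\[
W_x=\bigoplus_{(n,i):\,f^n(x_i)=x}\Ran e_i
\]
is thus finite-dimensional. Embed it isometrically in $L^2(B(x,R/2),\cE)$. Let $q$ be the projection onto $\bigoplus_xW_x$, and $q_0$ the projection onto the summands with $n=0$. The shift $(n,i)\mapsto(n+1,i)$ is an equivalence of $q$ with $q-q_0$, and $q_0$ is equivalent to $e$. All these projections and partial isometries have finite propagation and locally finite rank, so they belong to $C^*(M)$. Hence $[e]=[q_0]=0$.
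\end{proof}

\subsection{End of the proof}
Let $\{y_i\}$ be a maximal $1$-separated set in $M$, and let $\rho$ be as in Lemma~\ref{l:local}. Every ball of radius $\rho$ lies in one of the balls $B_i=B(y_i,\rho+1)$.

We claim that there are admissible symbols $u_{i,1},\dots,u_{i,L}$ carried by $B_i$, with $L$ independent of $i$, such that every admissible $u$ carried by $B_i$ satisfies
\begin{equation}\label{e:net}
Q_u\approx Q_{u_{i,l}}\quad\text{for some }l.
\end{equation}
Indeed, $\hat u$ is carried by $B_i'=B(y_i,\rho+1+R)$. Let $\Pi_i$ be the spectral projection of $T_{1_{B_i'}}$ for $(\eta^2,\infty)$. Its rank is bounded uniformly in $i$, by \eqref{e:loctr}, and
\[
\|T_{\hat u}(1-\Pi_i)\|\leq\|1_{B_i'}P(1-\Pi_i)\|\leq\eta.
\]
So $Q_u\approx\Pi_iT_{\hat u}\Pi_i$. The latter operators lie in the unit ball of a matrix algebra of bounded size. A maximal $\eta$-separated family of them has bounded cardinality, which proves the claim.

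By bounded geometry, the indices $i$ can be colored with finitely many colors so that distinct points $y_i$ of the same color are at distance greater than $2\rho+2+5R$. Enumerate the pairs consisting of a color and a number $l\leq L$ by $c=1,\dots,N$. For each such pair put
\[
v_c=\sum_i\hat u_{i,l},
\]
where $i$ runs over the indices of the given color. The spectrum of each $T_{\hat u_{i,l}}$ is close to $\{0,1\}$. By \eqref{e:block}, so is the spectrum of $T_{v_c}$. Hence $v_c$ is admissible and $Q_{v_c}\approx T_{v_c}$. By the choice of the coloring, $\hat v_c$ is separated.

Now define sharp projections
\[
P_0=P,\qquad P_c=P_{c-1}\setminus Q_{v_c},\quad c=1,\dots,N.
\]
The symbol of $P_{c-1}\wedge Q_{v_c}$ has the factor $\hat v_c$, so it is separated. By Lemmas~\ref{l:sub} and~\ref{l:sep},
\[
[P]=[P_N].
\]

By Lemma~\ref{l:sub} and induction, $P_N\perp Q_{v_c}$ for every $c$. So \eqref{e:perp} gives $P_NQ_{v_c}\approx0$, with an error independent of $N$. For each summand $\hat u_{i,l}$ of $v_c$,
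\[
0\leq P_NT_{\hat u_{i,l}}P_N\leq P_NT_{v_c}P_N\approx0,
\]
and therefore $P_NQ_{u_{i,l}}\approx0$. By \eqref{e:net}, $P_N\perp Q_u$ for every admissible $u$ carried by a ball of radius $\rho$. Lemma~\ref{l:local} now forces $P_N=0$, and so $[P]=0$.

Finally, suppose that $H$ commutes with $\tau$. Symbols are real, so all the operators $T_u$, $Q_u$ and $e_i$ commute with $\tau$. So do the equivalences and the homotopy constructed from them. The embeddings of the spaces $W_x$ in Lemma~\ref{l:sep} can be chosen to intertwine $\tau$. The whole argument then takes place in the real algebra. This completes the proof of Theorem~\ref{t:triv}.

\end{document}
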